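\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Balanced polynomials and Blumenthal's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumenthal's conjecture asserts that an entire function is determined, up to rotations and a reflection, by its maximum modulus $M(r)$. We prove the conjecture for every polynomial whose two lowest exponents, or whose two highest exponents, differ by at most two. Zeros and critical points may have arbitrary multiplicities. In particular, the conjecture holds for all real-rooted and all Hurwitz stable polynomials. The result follows from a characterization of the pairs of polynomials with $|p'(0)|+|p''(0)|>0$ and $p(0)=1$ whose maximum moduli agree on small circles. Such pairs need not be equivalent, but all exceptions belong to one explicit family. We also treat a class of polynomials with longer gaps. The general conjecture is not settled here.
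\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:1}

\subsection{General statement}

The maximum modulus of an entire function $f$ is
$$
M(r,f) \coloneqq \max_{|z|=r} |f(z)|, \quad r>0.
$$
It records neither the phase of $f$ nor the position of the points where the maximum is attained. It is therefore unchanged if the variable or the values are rotated, or if $f$ is replaced by its reflection $f^*(z) \coloneqq \overline{f(\overline z)}$. Accordingly, we write $f \sim g$, and call $f$ and $g$ \emph{equivalent}, if there are $\tau,\lambda \in \C$ with $|\tau|=|\lambda|=1$ such that
$$
g(z) \equiv \tau f(\lambda z) \quad \text{or} \quad g(z) \equiv \tau f^*(\lambda z).
$$
We say that $f$ \emph{is determined by its maximum modulus} if every entire function $g$ satisfies
$$
M(r,f)=M(r,g), \ r>0 \implies f \sim g.
$$
\emph{Blumenthal's conjecture} states that every entire function has this property. The problem goes back to Blumenthal's study of $M(r,f)$ from 1907 \cite{Blumenthal}. The closest earlier result known to us is due to Hayman, Tyler and White \cite{HTW}, who confirmed the conjecture for polynomials with at most four non-zero terms.

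Near the origin, the maximum is attained along finitely many analytic arcs. These arcs were described by Hayman \cite{Hayman}, and further investigated in \cite{EPS,PS}. For a polynomial they are algebraic, so that a short piece of $M(r,f)$ already carries global information. This suggests the following question.

\begin{quote}
{\it Can a polynomial be recovered from its maximum modulus on small circles? If not, do the large circles remove the ambiguity?}
\end{quote}

We answer both parts for polynomials with a short first gap. If $p$ is a polynomial with at least two non-zero terms, we write
$$
p(z)=z^m \bigl( c_0+c_kz^k+c_\ell z^\ell+\cdots \bigr), \quad 0<k<\ell,
$$
where the displayed terms are the first three non-zero ones, and set $k(p) \coloneqq k$ and $\ell(p) \coloneqq \ell$. For a binomial, $\ell(p) \coloneqq \infty$. We call a polynomial \emph{balanced} if it has the form
\begin{equation}\label{eq:balanced}
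P(z)=\prod_{j=1}^J (1+a_jz)^{\mu_j}(1-b_jz)^{\nu_j},
\quad \mu_ja_j=\nu_jb_j, \quad a_j-b_j=\gamma,
\end{equation}
where $J,\mu_j,\nu_j$ are positive integers, $a_j,b_j>0$, the products $a_jb_j$ are distinct, and $\gamma\in\R$ does not depend on $j$. The number $\gamma$ is the \emph{drift} of $P$, and
$$
W_P(r) \coloneqq \prod_{j=1}^J (1+a_jb_jr^2)^{(\mu_j+\nu_j)/2}
$$
is its \emph{envelope}. Every balanced polynomial satisfies $k(P)=2$.

\begin{theorem}\label{thm:main}
Let $p$ and $q$ be non-constant polynomials with $p(0)=q(0)=1$, and suppose that $k(p)\leq 2$. Then $M(r,p)=M(r,q)$ for all sufficiently small $r>0$ if and only if $p \sim q$, or $p$ and $q$ are equivalent to two balanced polynomials with the same envelope.
\end{theorem}

The second alternative does occur. For example, the inequivalent polynomials
$$
(1-3z^2)^2 \quad \text{and} \quad (1+3z)(1-z)^3
$$
both have maximum modulus $(1+3r^2)^2$ for $0<r\leq 1$. More generally, for a given degree $n$, the $\lfloor n/2 \rfloor$ polynomials
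$$
(1+az)^{\mu}(1-z/a)^{n-\mu}, \quad a=\sqrt{(n-\mu)/\mu}, \quad 1 \leq \mu \leq n/2,
$$
are pairwise inequivalent, and all have maximum modulus $(1+r^2)^{n/2}$ for small $r$. The local version of Blumenthal's conjecture is thus false, and the number of local solutions is unbounded.

\subsection{Blumenthal's conjecture for short gaps}

A balanced polynomial attains its envelope only up to the radius $2/|\gamma|$. The large circles therefore detect the drift. Moreover, the roles of small and large circles are exchanged by passing to the reversed polynomial $\tilde p(z) \coloneqq z^{\deg p}p(1/z)$. The number $k(\tilde p)$ is the difference of the two highest exponents of $p$. These observations lead to our principal result on the conjecture.

\begin{theorem}\label{thm:blumenthal}
Let $p$ be a polynomial with at least two non-zero terms. If $k(p)\leq 2$ or $k(\tilde p)\leq 2$, then $p$ is determined by its maximum modulus.
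\end{theorem}

The theorem restricts neither the degree, nor the number of terms, nor the multiplicities of the zeros and critical points. Its hypothesis can often be read off from the location of the zeros.

\begin{corollary}\label{cor:halfplane}
Let $p\neq 0$ be a polynomial whose zeros lie in a closed half-plane bounded by a line through the origin. Then $p$ is determined by its maximum modulus. In particular, this holds if $p$ has only real zeros, or if $p$ is Hurwitz stable.
\end{corollary}

\subsection{Longer gaps}

The proof of Theorem \ref{thm:main} rests on an identity in two variables which is valid for every value of $k(p)$ (Lemma \ref{lma:identity}). It also gives uniqueness when the first gap is odd and the second gap is long enough. In this case the small circles suffice.

\begin{theorem}\label{thm:odd}
Let $p$ be a polynomial with at least two non-zero terms such that $k(p)$ is odd and $\ell(p)>\frac32 k(p)$. If a polynomial $q$ satisfies $M(r,p)=M(r,q)$ for all sufficiently small $r>0$, then $p \sim q$. Consequently, $p$ and $\tilde p$ are determined by their maximum modulus.
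\end{theorem}

\begin{corollary}\label{cor:six}
Every polynomial of degree at most six is determined by its maximum modulus.
\end{corollary}

These results fall short of the full conjecture. We do not treat transcendental functions. Among polynomials, we leave open the general case in which $k(p)\geq3$ and $k(\tilde p)\geq3$, and neither $p$ nor $\tilde p$ satisfies the hypothesis of Theorem \ref{thm:odd}. Remark \ref{rem:limits} explains where the argument stops.

\section{Proof of Theorem \ref{thm:main}}\label{sec:2}

We begin with the maximum modulus of a balanced polynomial.

\begin{lemma}\label{lma:balanced}
Let $P$ be a balanced polynomial with drift $\gamma$. Then the following holds.
\begin{enumerate}
\item $M(r,P)=W_P(r)$ if $|\gamma|r\leq2$, and $M(r,P)<W_P(r)$ if $|\gamma|r>2$.
\item $P$ is determined up to equivalence by $W_P$ and $|\gamma|$.
\end{enumerate}
\end{lemma}

\begin{proof}
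Let $|z|=r$. We fix $j$ and omit it from the notation. Since $\mu a=\nu b$,
$$
\frac{\mu|1+az|^2+\nu|1-bz|^2}{\mu+\nu}=1+abr^2.
$$
The inequality of arithmetic and geometric means gives
$$
|1+az|^{2\mu}|1-bz|^{2\nu}\leq(1+abr^2)^{\mu+\nu}.
$$
Equality holds precisely when $|1+az|=|1-bz|$, that is, when $\re z=-\gamma r^2/2$. This condition is the same for all $j$, and it can be met on the circle $|z|=r$ if and only if $|\gamma|r\leq 2$. This proves (1).

The factorization of the polynomial $W_P^2$ yields the numbers $a_jb_j$ and $\mu_j+\nu_j$. Together with $\gamma$, they determine $a_j,b_j,\mu_j$ and $\nu_j$. Replacing $P(z)$ by $P(-z)$ changes the sign of $\gamma$ and preserves the envelope. This proves (2).
\end{proof}

For a polynomial $p$ we put $R_p(z)\coloneqq zp'(z)/p(z)$. The reflection $f^*$ is defined for convergent Laurent series $f$ as well, by conjugating the coefficients. The next lemma is a form of the classical description of maximum curves \cite{Blumenthal,Hayman}. We include a proof in order to fix the normalization.

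\begin{lemma}\label{lma:curve}
Let $p(z)=1+c_kz^k+\cdots$ be a polynomial with $c\coloneqq|c_k|>0$. After a rotation of the variable, we have $c_k=c$, and there is a function $x(s)=s+O(s^2)$, holomorphic near $0$, such that
$$
R_p(x(s))=kc\,s^k,
$$
and such that, for small $s>0$ and $r=|x(s)|$,
\begin{equation}\label{eq:logder}
M(r,p)=|p(x(s))|, \quad \frac{d\log M(r,p)}{d\log r}=kc\,s^k.
\end{equation}
\end{lemma}

\begin{proof}
Rotate the variable so that $c_k=c$. Near the origin, $R_p=kc\,\psi^k$ with $\psi(z)=z+O(z^2)$. Let $x$ be the local inverse of $\psi$. Suppose that $z\neq0$ is small and $|p(z)|=M(|z|,p)$. At $z$, the angular derivative of $\log|p|$ vanishes, and the radial derivative is non-negative by the maximum principle. Hence $R_p(z)\geq0$, so that $z=x(\omega s)$ with $s>0$ and $\omega^k=1$.

For each $\omega$, the map $s\mapsto r=|x(\omega s)|=s+O(s^2)$, $s \geq 0$, extends to a real analytic change of variable at $0$. Therefore $|p(x(\omega s))|$ is a real analytic function of $r$ near $0$. One of these $k$ functions is the largest on an interval $(0,\varepsilon)$. Replacing $p(z)$ by $p(\omega z)$, we may assume that it belongs to $\omega=1$. This is the first equality in \eqref{eq:logder}. The second one is the real part of the relation $d\log p(x(s))=kc\,s^k\,d\log x(s)$.
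\end{proof}

Until the end of this section, $p$ and $q$ are non-constant polynomials with
\begin{equation}\label{eq:standing}
p(0)=q(0)=1, \quad M(r,p)=M(r,q) \quad \text{for small } r>0,
\end{equation}
and both are rotated as in Lemma \ref{lma:curve}. Since $\log M(r,p)=cr^k+O(r^{k+1})$, the numbers $k$ and $c$ are the same for $p$ and $q$. Let $x_1$ and $x_3$ be the functions which the lemma assigns to $p$ and $q$, and set
$$
x_2\coloneqq x_1^*, \quad x_4\coloneqq x_3^*, \quad (R_1,R_2,R_3,R_4)\coloneqq(R_p,R_p^*,R_q,R_q^*), \quad t\coloneqq kc\,s^k.
$$
By \eqref{eq:logder}, the radius $r$ determines $s$. Thus $|x_1(s)|=|x_3(s)|$ for small $s>0$, and the identity theorem gives
\begin{equation}\label{eq:relation}
x_1x_2=x_3x_4, \quad R_j(x_j)=t, \quad j=1,\dots,4.
\end{equation}
The encoding of maximum points by the product $z\overline z$ and the common value of $R_p$ and $R_p^*$ was also used by Li \cite{Li}, in order to bound their number. We introduce the quotients
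$$
U\coloneqq\frac{x_1}{x_3}=\frac{x_4}{x_2}, \quad V\coloneqq\frac{x_1}{x_4}=\frac{x_3}{x_2}.
$$
They satisfy $U(0)=V(0)=1$, $U^*=1/U$ and $V^*=1/V$. If $U$ is constant, then $R_p=R_q$ and hence $p=q$. Likewise, $p=q^*$ if $V$ is constant.

We study \eqref{eq:relation} on a Galois cover, as is customary for equations between rational functions (see, for instance, \cite{Pakovich}). Only basic facts about Riemann surfaces are needed \cite[\S 8]{Forster}. The $x_j$ are algebraic over $\C(t)$. Let $\X$ be the compact Riemann surface of a finite Galois extension of $\C(t)$ containing them, and let $G$ be the group of deck transformations of $t:\X\to\widehat\C$. The power series $x_j(s)$ are the expansions of the meromorphic functions $x_j$ at a point $O\in\X$ with $t(O)=0$. A local coordinate at $O$ is $s^{1/N}$, for some $N\in\N$. The stabilizer $I\subseteq G$ of $O$ is cyclic of order $kN$, and it multiplies this coordinate by the roots of unity of that order.

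Since $R_j(0)=0$ and $R_j(\infty)\in\{\deg p,\deg q\}$, the zeros of the $x_j$ lie over $t=0$, while their poles do not. Thus
\begin{equation}\label{eq:apart}
\text{no point of $\X$ is a zero of one $x_j$ and a pole of another.}
\end{equation}
On $\X\times\X$, we denote by $f$ and $\hat f$ the values of a function $f$ at the first and at the second point. Set
$$
A\coloneqq(x_1-\hat x_1)(x_2-\hat x_2), \quad B\coloneqq(x_3-\hat x_3)(x_4-\hat x_4), \quad \Theta\coloneqq A/B.
$$
Substituting $x_1=UVx_2$, $x_3=Vx_2$ and $x_4=Ux_2$, we find
\begin{equation}\label{eq:AB}
\begin{split}
B-A&=x_2\hat x_2\,(U-\hat U)(V-\hat V),\\
B+A&=2x_1x_2+2\hat x_1\hat x_2-x_2\hat x_2\,(U+\hat U)(V+\hat V).
\end{split}
\end{equation}
Near $(O,O)$, we regard $\Theta$ as a function of the values $s$ and $\sigma$ which the parameter takes at the two points. Writing $[f]\coloneqq(f(s)-f(\sigma))/(s-\sigma)$, we have
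\begin{equation}\label{eq:theta}
\Theta(s,\sigma)=1-x_2(s)x_2(\sigma)\frac{[U][V]}{[x_3][x_4]}.
\end{equation}
In particular, $\Theta$ is holomorphic near $(0,0)$ and $\Theta(0,0)=1$. Its logarithm is a signed sum of the Grunsky kernels $\log[x_j]$.

The following lemma upgrades \eqref{eq:relation} to an identity in two variables. It uses that all four functions vanish at the same point.

\begin{lemma}\label{lma:identity}
Near $(s,\sigma)=(0,0)$ it holds that
$$
\prod_{\omega^k=1}\Theta(s,\omega\sigma)=1.
$$
\end{lemma}

\begin{proof}
Let $H_j\coloneqq\{h\in G:x_j\circ h=x_j\}$. Since $\C(t)\subseteq\C(x_j)$, the function $x_j$ identifies $\X/H_j$ with the Riemann sphere. Hence, if $x_j(Q)$ is finite, then
\begin{equation}\label{eq:fibre}
\operatorname{div}\bigl(x_j-x_j(Q)\bigr)=\sum_{h\in H_j}(hQ)-D_j,
\end{equation}
where $D_j$ is the divisor of poles of $x_j$. For $g\in G$, let $n_j(g)$ be the number of pairs $(h,\iota)\in H_j\times I$ with $h\iota=g$. This is also the number of $h\in H_j$ with $hO=gO$. By \eqref{eq:fibre} with $Q=O$, it equals the order of vanishing of $x_j$ at $gO$. Therefore \eqref{eq:relation} and \eqref{eq:apart} imply
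\begin{equation}\label{eq:trade}
n_1+n_2=n_3+n_4, \quad D_1+D_2=D_3+D_4.
\end{equation}
Now fix $Q\in\X$ with $t(Q)\notin\{0,\deg p,\deg q\}$. By \eqref{eq:fibre},
$$
\operatorname{div}\prod_{\iota\in I}\bigl(x_j-x_j(\iota Q)\bigr)=\sum_{g\in G}n_j(g)\,(gQ)-|I|\,D_j.
$$
In view of \eqref{eq:trade}, the function $\prod_{\iota\in I}\Theta(\cdot,\iota Q)$ has neither zeros nor poles, and is therefore constant. Its value at $O$ is $1$, again by \eqref{eq:relation}. For $Q$ near $O$, this says that the $N$-th power of $\prod_{\omega}\Theta(s,\omega\sigma)$ equals $1$. The product is holomorphic and equals $1$ at the origin, so the claim follows.
\end{proof}

\begin{lemma}\label{lma:order}
If $p\not\sim q$, then $\ord_{s=0}(U-1)+\ord_{s=0}(V-1)\leq k$.
\end{lemma}

\begin{proof}
The functions $U$ and $V$ are not constant. Denote the two orders by $a$ and $b$. By \eqref{eq:theta}, the homogeneous part of lowest degree of $1-\Theta$ is a non-zero multiple of
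$$
E(s,\sigma)=s\sigma\,\frac{s^a-\sigma^a}{s-\sigma}\,\frac{s^b-\sigma^b}{s-\sigma}=\sum_{j=1}^{a+b-1}e_j\,s^{a+b-j}\sigma^j,
$$
and all coefficients $e_j$ are positive. Comparing the terms of degree $a+b$ in Lemma \ref{lma:identity} gives $\sum_{\omega^k=1}E(s,\omega\sigma)=0$. Thus no $j\in\{1,\dots,a+b-1\}$ is divisible by $k$.
\end{proof}

For $k=2$, the identity of Lemma \ref{lma:identity} becomes a parity statement. To express it, we define
$$
\Gamma[u,v,w]\coloneqq\frac{2x_1/w+2uvw/x_2-(U+u)(V+v)}{(U-u)(V-v)}.
$$
By \eqref{eq:AB}, the function
\begin{equation}\label{eq:gamma}
\Gamma\coloneqq\frac{1+\Theta}{1-\Theta}=\frac{B+A}{B-A}=\Gamma[\hat U,\hat V,\hat x_2]
\end{equation}
is meromorphic on $\X\times\X$ whenever $U$ and $V$ are not constant.

\begin{lemma}\label{lma:odd}
Suppose that $U$ and $V$ are not constant. Let
$$
u=1+u_1\sigma+\cdots, \quad v=1+v_1\sigma+\cdots, \quad w=\sigma^m(w_0+w_1\sigma+\cdots)
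$$
be convergent series with $m\in\Z$ and $w_0\neq0$, and suppose that $\Gamma[u,v,w]$ is an odd function of $\sigma$. Put
$$
\Lambda\coloneqq\frac{u_1}{U-1}+\frac{v_1}{V-1}.
$$
Then there exists $C\in\C$ such that one of the following holds on $\X$:
\begin{enumerate}
\item $\Lambda=C$;
\item $m=1$ and $2x_1(\Lambda+C)=w_0(U+1)(V+1)$;
\item $m=-1$ and $2w_0(\Lambda+C)=x_2(U+1)(V+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We expand in powers of $\sigma$, the coefficients being meromorphic functions on $\X$:
$$
(U-1)(V-1)\,\Gamma[u,v,w]=\bigl(1+\Lambda\sigma+O(\sigma^2)\bigr)\Bigl(\frac{2x_1}{w}+\frac{2uvw}{x_2}-(U+u)(V+v)\Bigr).
$$
If $m=0$, then the constant term is $2x_1/w_0+2w_0/x_2-(U+1)(V+1)$. It has a pole at $O$, so it is not zero, contrary to the assumption.

If $m>0$, then the leading term is $2x_1\sigma^{-m}/w_0$. Hence $m$ is odd and the coefficient of $\sigma^{1-m}$ vanishes. This means that
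$$
\frac{2x_1}{w_0}\Bigl(\Lambda-\frac{w_1}{w_0}\Bigr)=\begin{cases}(U+1)(V+1), & m=1,\\ 0, & m\geq3,\end{cases}
$$
which gives (2) or (1). If $m<0$, then the leading term is $2w_0\sigma^m/x_2$. In the same way,
$$
\frac{2w_0}{x_2}\Bigl(\Lambda+u_1+v_1+\frac{w_1}{w_0}\Bigr)=\begin{cases}(U+1)(V+1), & m=-1,\\ 0, & m\leq-3,\end{cases}
$$
which gives (3) or (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: sufficiency, and a reduction.} Equivalent polynomials have the same maximum modulus. By Lemma \ref{lma:balanced}(1), balanced polynomials with the same envelope have the same maximum modulus for small $r$.

For the converse, assume \eqref{eq:standing}, $k\leq2$ and $p\not\sim q$. Lemma \ref{lma:order} shows that $k=2$, and that $U-1$ and $V-1$ have simple zeros as functions of $s$. Since $UU^*=VV^*=1$,
$$
U=1+2i\alpha s+\cdots, \quad V=1+2i\beta s+\cdots, \quad \alpha,\beta\in\R\setminus\{0\}.
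$$
Let $\iota$ be a generator of $I$. It acts as $s\mapsto-s$, so $U\circ\iota\neq U$ and $V\circ\iota\neq V$. Lemma \ref{lma:identity} and the identity theorem give $\Theta(Q,\hat Q)\Theta(Q,\iota\hat Q)=1$ on $\X\times\X$. By \eqref{eq:gamma} and the symmetry of $\Theta$,
\begin{equation}\label{eq:parity}
\Gamma(Q,\iota\hat Q)=\Gamma(\iota Q,\hat Q)=-\Gamma(Q,\hat Q).
\end{equation}
It is convenient to work with
$$
\xi\coloneqq i\,\frac{U+1}{U-1}=\frac1{\alpha s}+O(1), \quad \eta\coloneqq i\,\frac{V+1}{V-1}=\frac1{\beta s}+O(1).
$$
These functions satisfy $\xi^*=\xi$, $\eta^*=\eta$, and
$$
U=\frac{\xi+i}{\xi-i}, \quad U+1=\frac{2\xi}{\xi-i}, \quad \frac{2i\alpha}{U-1}=\alpha(\xi-i),
$$
with analogous formulas for $V$.

\textbf{Step 2: the $x_j$ are rational functions of $\xi$ and $\eta$.} By \eqref{eq:parity}, Lemma \ref{lma:odd} applies to $(u,v,w)=(U(\sigma),V(\sigma),x_2(\sigma))$. Here $m=1$, $w_0=1$, and $\Lambda=\alpha(\xi-i)+\beta(\eta-i)=2/s+O(1)$ is not constant. Thus alternative (2) holds. It follows that there is a constant $e$ such that, with $L\coloneqq\frac12(\alpha\xi+\beta\eta+e)$,
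\begin{equation}\label{eq:param}
\begin{aligned}
\frac1{x_1}&=L\Bigl(1-\frac i\xi\Bigr)\Bigl(1-\frac i\eta\Bigr), &\quad
\frac1{x_2}&=L\Bigl(1+\frac i\xi\Bigr)\Bigl(1+\frac i\eta\Bigr),\\
\frac1{x_3}&=L\Bigl(1+\frac i\xi\Bigr)\Bigl(1-\frac i\eta\Bigr), &\quad
\frac1{x_4}&=L\Bigl(1-\frac i\xi\Bigr)\Bigl(1+\frac i\eta\Bigr).
\end{aligned}
\end{equation}
The first formula is alternative (2), and the others are obtained from it by multiplication with $UV$, $U$ and $V$. Reflecting the first formula and comparing with the second shows that $L^*=L$. Hence $e$ is real.

\textbf{Step 3: the function $\alpha\xi-\beta\eta$ is constant.} We distinguish two cases.

\textbf{Case 3.1: $\C(U)=\C(V)$.} In this case $\eta$ is a M\"obius transform of $\xi$. Both functions have a pole at $O$, so the transformation is affine. Their leading coefficients show that $\alpha\xi-\beta\eta$ is constant.

\textbf{Case 3.2: $\C(U)\neq\C(V)$.} Replacing $q$ by $q^*$ interchanges $U$ and $V$. We may therefore assume that $V\notin\C(U)$.

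We first show that $A$ does not vanish identically on the curve $\{U=\hat U\}$ in $\X\times\X$. Otherwise, any two points in a generic fibre of $U$ have the same value of $x_1$ or the same value of $x_2$. Then one of $x_1,x_2$ is constant on that fibre. Indeed, if $x_1$ takes different values at two of its points, then every point of the fibre differs from one of these in $x_1$, and hence shares their common value of $x_2$. It follows that $x_1\in\C(U)$ or $x_2\in\C(U)$. Since $x_2=x_1^*$ and $U^*=1/U$, both functions lie in $\C(U)$. So does $V=x_1/(Ux_2)$, a contradiction.

Let $\mathcal C$ be an irreducible component of $\{U=\hat U\}$ on which $A$ does not vanish identically. Both projections $\mathcal C\to\X$ are surjective. By \eqref{eq:AB}, we have $B=A$ on $\mathcal C$, so $\Gamma$ has a pole along $\mathcal C$. By \eqref{eq:parity}, it also has a pole along the images of $\mathcal C$ under $\iota\times\mathrm{id}$, $\mathrm{id}\times\iota$ and $\iota\times\iota$. Formula \eqref{eq:gamma} shows that each of these three curves is contained in $\{U=\hat U\}$ or in $\{V=\hat V\}$. The first two are not contained in $\{U=\hat U\}$, because $U\circ\iota\neq U$. Hence they lie in $\{V=\hat V\}$. Since $V\circ\iota\neq V$, the third one then lies in $\{U=\hat U\}$. Consequently, for $(Q,\hat Q)\in\mathcal C$,
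\begin{equation}\label{eq:twist}
\begin{aligned}
U(\hat Q)&=U(Q), &\quad V(\hat Q)&=V(\iota Q),\\
U(\iota\hat Q)&=U(\iota Q), &\quad V(\iota\hat Q)&=V(Q).
\end{aligned}
\end{equation}

Let $Q$ be close to $O$, with parameter value $\sigma$, and choose $\hat Q$ with $(Q,\hat Q)\in\mathcal C$. Put $u(\sigma)\coloneqq U(\sigma)$ and $v(\sigma)\coloneqq V(-\sigma)$. By \eqref{eq:twist}, the pair $(U,V)$ takes the value $(u(\sigma),v(\sigma))$ at $\hat Q$, and the value $(u(-\sigma),v(-\sigma))$ at $\iota\hat Q$. According to \eqref{eq:param}, $x_2$ is a rational function of $U$ and $V$. Therefore
$$
x_2(\hat Q)=w(\sigma), \quad x_2(\iota\hat Q)=w(-\sigma)
$$
for a function $w$ which is meromorphic near $\sigma=0$. It is neither identically zero nor identically infinite, because $\hat Q$ is not constant along $\mathcal C$. By \eqref{eq:parity}, Lemma \ref{lma:odd} applies to $(u,v,w)$, this time with
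$$
\Lambda=\alpha(\xi-i)-\beta(\eta-i).
$$
This function is bounded near $O$, where $x_1$ vanishes and $(U+1)(V+1)=4$. Thus alternative (2) is impossible. Alternative (1) is the assertion of Step 3, and it remains to exclude (3).

If (3) holds, then
\begin{equation}\label{eq:second}
x_2=L_1\Bigl(1-\frac i\xi\Bigr)\Bigl(1-\frac i\eta\Bigr), \quad
x_4=Ux_2=L_1\Bigl(1+\frac i\xi\Bigr)\Bigl(1-\frac i\eta\Bigr),
\end{equation}
where $L_1=C_1(\alpha\xi-\beta\eta)+C_2$ with constants $C_1\neq0$ and $C_2$. Together with \eqref{eq:param}, this yields
$$
LL_1(\xi^2+1)(\eta^2+1)=\xi^2\eta^2.
$$
Choose a point of $\X$ with $\xi=-i$. By the last equation, $\eta=0$ or $\eta=\infty$ at that point. If $\eta=\infty$, then $L$ and $L_1$ have poles there, so that $x_1=0$ and $x_2=\infty$. This contradicts \eqref{eq:apart}. Hence $\eta=0$. Now $L=\frac12(e-i\alpha)\neq0$, since $e$ and $\alpha\neq0$ are real, and \eqref{eq:param} gives $x_1=0$. By \eqref{eq:apart}, $x_2$ is finite, so \eqref{eq:second} forces $L_1=0$. We conclude that $C_2=i\alpha C_1$. The same argument at a point with $\xi=i$, applied to $x_3$ and $x_4$, gives $C_2=-i\alpha C_1$. This is impossible, because $\alpha C_1\neq0$.

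\textbf{Step 4: a common quadratic structure.} By Step 3, $\beta\eta=\alpha\xi+d$ with a real constant $d$. Hence $L$, the $x_j$ and $t$ are rational functions of $\xi$, and we regard them as such. The function $L$ is affine and not constant.

Near the origin, $R_j=2c\,\psi_j^2$ with $\psi_j(z)=z+O(z^2)$. At a common zero of $x_1$ and $x_j$, the equation $R_1(x_1)=R_j(x_j)$ therefore implies
\begin{equation}\label{eq:slope}
x_1/x_j=\pm1+O(x_1).
\end{equation}
Suppose that $d\neq0$. At $\xi=0$, the value of $\eta$ is real and non-zero, so that $V\notin\{0,\infty,1,-1\}$. If $L\neq0$ at this point, then $x_1=x_4=0$ by \eqref{eq:param}, in contradiction to \eqref{eq:slope}. Thus $L$ vanishes at $\xi=0$. By symmetry, it also vanishes at the different point where $\eta=0$. This is impossible, and hence $d=0$.

Suppose next that $e\neq0$. Then $x_1$ and $x_3$ have double zeros at $\xi=0$, and \eqref{eq:slope} gives $U=\pm1+O(\xi^2)$. This contradicts $U=(\xi+i)/(\xi-i)$. Hence $L=\alpha\xi=\beta\eta$, and \eqref{eq:param} becomes
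$$
\frac1{x_1},\ \frac1{x_2}=\alpha\xi-\frac\beta\xi\mp i(\beta+\alpha), \qquad
\frac1{x_3},\ \frac1{x_4}=\alpha\xi+\frac\beta\xi\mp i(\beta-\alpha),
$$
where the upper signs belong to $x_1$ and $x_3$. With $\gamma_1\coloneqq2(\beta+\alpha)$ and $\gamma_2\coloneqq2(\beta-\alpha)$, the function $\rho\coloneqq x_1x_2=x_3x_4$ satisfies
$$
\rho=\frac{x_1^2}{1+i\gamma_1x_1}=\frac{x_3^2}{1+i\gamma_2x_3}, \qquad \frac1\rho=\alpha^2\xi^2+\frac{\beta^2}{\xi^2}+\alpha^2+\beta^2.
$$
The function $t=R_p(x_1)=R_q(x_3)$ is invariant under $\xi\mapsto-\beta/(\alpha\xi)$, which fixes $x_1$, and under $\xi\mapsto\beta/(\alpha\xi)$, which fixes $x_3$. These maps generate a group of order four. The function $\rho$ is invariant under this group and has degree four, so it generates the field of invariants. Therefore $t=F(\rho)$ for a rational function $F$, that is,
\begin{equation}\label{eq:F}
R_p(z)=F\Bigl(\frac{z^2}{1+i\gamma_1z}\Bigr), \quad R_q(z)=F\Bigl(\frac{z^2}{1+i\gamma_2z}\Bigr).
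\end{equation}
Since $\gamma_1^2-\gamma_2^2=16\alpha\beta\neq0$, at least one of $\gamma_1,\gamma_2$ is non-zero.

\textbf{Step 5: both polynomials are balanced.} The function $R_p$ vanishes at $0$, is finite at $\infty$, and has only simple poles. By \eqref{eq:F}, the same is true of $F$. Thus
$$
F(\rho)=\sum_{j=1}^J n_j\frac{\lambda_j\rho}{1+\lambda_j\rho}
$$
with non-zero complex numbers $n_j$ and distinct non-zero complex numbers $\lambda_j$. Let $(f,\gamma)$ be either $(p,\gamma_1)$ or $(q,\gamma_2)$, and factorize
$$
1+i\gamma z+\lambda_jz^2=(1+ia_jz)(1-ib_jz), \quad a_j-b_j=\gamma, \quad a_jb_j=\lambda_j.
$$
Different indices $j$ give disjoint sets of roots. Moreover, $a_j+b_j\neq0$, because the poles of $R_f$ are simple. From \eqref{eq:F} we obtain
$$
R_f(z)=\sum_{j=1}^J\Bigl(\mu_j\frac{ia_jz}{1+ia_jz}+\nu_j\frac{-ib_jz}{1-ib_jz}\Bigr), \quad
\mu_j\coloneqq\frac{n_jb_j}{a_j+b_j}, \quad \nu_j\coloneqq\frac{n_ja_j}{a_j+b_j}.
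$$
It follows that $\mu_j$ and $\nu_j$ are the multiplicities of zeros of $f$. In particular, they are positive integers, and
$$
f(z)=\prod_{j=1}^J(1+ia_jz)^{\mu_j}(1-ib_jz)^{\nu_j}, \quad \mu_ja_j=\nu_jb_j, \quad \mu_j+\nu_j=n_j.
$$
If $\gamma\neq0$, then the relations $a_j/b_j=\nu_j/\mu_j>0$ and $a_j-b_j=\gamma$ show that $a_j$ and $b_j$ are real and of the same sign. This applies to at least one of $p$ and $q$, so all $\lambda_j$ are positive. If $\gamma=0$, we therefore have $a_j=b_j=\pm\sqrt{\lambda_j}$, and again $a_j,b_j$ are real and of the same sign. Replacing $(a_j,b_j,\mu_j,\nu_j)$ by $(-b_j,-a_j,\nu_j,\mu_j)$ where necessary, we may take them to be positive.

Thus $f(z)=P(iz)$ with a balanced polynomial $P$. Its envelope is $\prod_j(1+\lambda_jr^2)^{n_j/2}$, which depends only on $F$ and is therefore the same for $p$ and $q$.
\end{proof}

\begin{remark}\label{rem:limits}
Lemmas \ref{lma:identity} and \ref{lma:order} hold for every $k$. The restriction $k\leq2$ enters through \eqref{eq:parity}: if a product of two factors equals $1$ and one factor equals $1$, then so does the other. This is what relates the fibres of $U$ to those of $V$ in Step 3. We do not know a substitute for this argument when there are three or more factors.
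\end{remark}

\section{Proof of the consequences}\label{sec:3}

We first record three reductions. Let $p\neq0$ be a polynomial.

If an entire function $q$ satisfies $M(r,q)=M(r,p)$ for all $r>0$, then Cauchy's estimates show that $q$ is a polynomial of the same degree $n$. In that case
$$
M(r,\tilde q)=r^nM(1/r,q)=M(r,\tilde p),
$$
and $\tilde p\sim\tilde q$ implies $p\sim q$. Hence $p$ is determined by its maximum modulus as soon as $\tilde p$ is.

If $M(r,q)=M(r,p)$ for small $r$, then the lowest terms of $p$ and $q$ have the same exponent, and their coefficients have the same modulus. Dividing each polynomial by its lowest term, we may assume that $p(0)=q(0)=1$. This changes neither $k(p)$ nor $\ell(p)$, and it does not affect the question whether $p\sim q$.

Finally, after this normalization, $p$ is constant if and only if $q$ is. In particular, monomials are determined by their maximum modulus.

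\begin{proof}[Proof of Theorem \ref{thm:blumenthal}]
By the reductions above, we may assume that $k(p)\leq2$, and that $q$ is a polynomial with $p(0)=q(0)=1$ and $M(r,p)=M(r,q)$ for all $r>0$. By Theorem \ref{thm:main}, either $p\sim q$, or $p$ and $q$ are equivalent to balanced polynomials with a common envelope $W$. In the latter case, Lemma \ref{lma:balanced}(1) shows that the modulus of the drift is determined by the set
$$
\{r>0:M(r,p)=W(r)\}.
$$
This set is the same for $q$. Lemma \ref{lma:balanced}(2) now gives $p\sim q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:halfplane}]
We may assume that $p$ is not constant, that $p(0)=1$, and that its zeros $z_1,\dots,z_n$, listed with multiplicity, satisfy $\re z_j\geq0$. Near the origin,
$$
\log p(z)=-\sum_{m\geq1}\frac{z^m}{m}\sum_{j=1}^nz_j^{-m}.
$$
Thus $k(p)$ is the least $m$ with $\sum_jz_j^{-m}\neq0$. If $\sum_jz_j^{-1}=0$, then all $z_j$ are purely imaginary, and so $\sum_jz_j^{-2}<0$. Hence $k(p)\leq2$, and Theorem \ref{thm:blumenthal} applies.
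\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
We may assume \eqref{eq:standing} and use the notation of Section \ref{sec:2}. We claim that $\ell(q)>\frac32k$. Otherwise, $j\coloneqq\ell(q)$ satisfies $k<j<\frac32k$, because $k$ is odd, and
$$
\log q(z)=cz^k+bz^j+O(z^{j+1}), \quad b\neq0.
$$
As $\omega$ runs through the $k$-th roots of unity, $\omega^j$ runs through the $d$-th roots of unity, where $d=k/\gcd(j,k)$. This number is odd and larger than $1$, so $d\geq3$. Hence $\re(b\omega^j)>0$ for some $\omega$, and
$$
\log M(r,q)\geq\log|q(\omega r)|=cr^k+\re(b\omega^j)\,r^j+O(r^{j+1}).
$$
On the other hand, $\log p(z)=cz^k+O(z^{j+1})$, since both $\ell(p)$ and $2k$ exceed $j$. This contradicts \eqref{eq:standing} and proves the claim.

It follows that $R_p$ and $R_q$ are both of the form $kc\,z^k(1+O(z^h))$ with $h=(k+1)/2$. Therefore $x_j(s)=s(1+O(s^h))$ for $j=1,\dots,4$, and
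$$
\ord_{s=0}(U-1)+\ord_{s=0}(V-1)\geq2h=k+1.
$$
Lemma \ref{lma:order} gives $p\sim q$. The last assertion follows from the reductions above, because the reversal of $\tilde p$ is $p$ divided by a power of $z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:six}]
Let $p(0)=1$ and $1\leq n=\deg p\leq6$. By Theorem \ref{thm:blumenthal}, we may assume that $k(p)\geq3$ and $k(\tilde p)\geq3$. Then either $p$ is a binomial, or its exponents are $0,3,6$. In the second case Theorem \ref{thm:odd} applies. In the first case $p=1+c_nz^n$, and $M(r,p)=1+|c_n|r^n$. A polynomial $q$ with $q(0)=1$ and this maximum modulus has degree $n$ and $k(q)=n$. Thus $q=1+c_n'z^n$ with $|c_n'|=|c_n|$, and $p\sim q$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Blumenthal}
O.~Blumenthal.
\newblock Sur le mode de croissance des fonctions enti\`eres.
\newblock {\em Bull. Soc. Math. France}, 35:213--232, 1907.

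\bibitem{EPS}
V.~Evdoridou, L.~Pardo-Sim\'on, and D.~J. Sixsmith.
\newblock On a result of Hayman concerning the maximum modulus set.
\newblock arXiv:2012.07409, 2020.

\bibitem{Forster}
O.~Forster.
\newblock {\em Lectures on Riemann Surfaces}.
\newblock Graduate Texts in Mathematics 81. Springer, New York, 1981.

\bibitem{Hayman}
W.~K. Hayman.
\newblock A characterization of the maximum modulus of functions regular at the origin.
\newblock {\em J. Analyse Math.}, 1:135--154, 1951.

\bibitem{HTW}
W.~K. Hayman, T.~F. Tyler, and D.~J. White.
\newblock The Blumenthal conjecture.
\newblock In {\em Complex Analysis and Dynamical Systems V}, Contemp. Math. 591. Amer. Math. Soc., Providence, RI, 2013.

\bibitem{Li}
Y.~Li.
\newblock Maximum-modulus points on concentric circles.
\newblock arXiv:2610.15067, 2026.

\bibitem{Pakovich}
F.~Pakovich.
\newblock Algebraic curves $P(x)-Q(y)=0$ and functional equations.
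\newblock arXiv:0804.0736, 2008.

\bibitem{PS}
L.~Pardo-Sim\'on and D.~J. Sixsmith.
\newblock The maximum modulus set of a polynomial.
\newblock arXiv:2007.07529, 2020.

\end{thebibliography}

\end{document}
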